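\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{construction}{Construction}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def \vb {\mathbf b}
\def \vc {\mathbf c}
\def \ve {\mathbf e}
\def \vh {\mathbf h}
\def \vp {\mathbf p}
\def \vq {\mathbf q}
\def \vu {\mathbf u}
\def \vv {\mathbf v}
\def \vx {\mathbf x}
\def \vy {\mathbf y}
\def \CC {\mathbb C}
\def \RR {\mathbb R}
\def \TT {\mathbb T}
\def \ZZ {\mathbb Z}

\begin{document}

\title{The Second Term for Selectively Balancing Unit Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma(n)$ be the least $m$ for which every $m$ unit vectors of $\RR^n$
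have a non-trivial combination with coefficients $-1,0,1$ that is shorter
than~$1$. Blokhuis and Chen showed that $\sigma(n)\sim\frac12 n\log n$. We find
the order of the next term: $\sigma(n)=\frac12 n\log n+\Theta(n\log\log n)$,
with a coefficient asymptotically between $1/3$ and $1/2$. For the non-linear
version of the problem, which asks for the largest cube that is a unit ball
graph in $\RR^n$, we show that the coefficient is exactly $1/2$.
\end{abstract}

\maketitle

Following Blokhuis and Chen~\cite{BC}, we call unit vectors
$\vu_1,\dots,\vu_m\in\RR^n$ \emph{selectively balancing} if
\[
  \Big\|\sum_{i=1}^m\varepsilon_i\vu_i\Big\|<1
\]
for some $\varepsilon_i\in\{-1,0,1\}$, not all zero. We write $\sigma(n)$ for
the least $m$ that forces this property. Throughout, norms are Euclidean and
logarithms are binary.

The theorem of~\cite{BC} states that $\sigma(n)\sim\frac12 n\log n$, and we know
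of no later improvement. Its proof leaves open even the sign of
$\sigma(n)-\frac12 n\log n$. The volume estimate used there bounds this
difference from above by $n\log\log n+O(n)$, while the construction, whatever its
parameters, has at most $\frac12 n\log n+n$ vectors. We show that the difference
is positive and determine its order of magnitude.

\begin{theorem}\label{thm:sigma}
There is a constant $C$ such that, for all sufficiently large $n$,
\[
  \frac12 n\log n+\frac13 n\log\log n-Cn\;\le\;\sigma(n)\;\le\;
  \frac12 n\log n+\frac12 n\log\log n .
\]
In particular, $\sigma(n)=\frac12 n\log n+\Theta(n\log\log n)$.
\end{theorem}

The lower bound rests on a link with a problem of Erd\H{o}s. A set of positive
integers is \emph{sum-distinct} if no two of its subsets have the same sum. Let
$F(N)$ be the largest size of a sum-distinct set with all elements at most $N$.
The powers of $2$ and a bound of Erd\H{o}s and Moser~\cite{Er} give
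\begin{equation}\label{eq:EM}
  \log N\le F(N)\le\log N+\tfrac12\log\log N+O(1).
\end{equation}
Erd\H{o}s conjectured that $F(N)=\log N+O(1)$. This was disproved in 2026 by a
system of OpenAI~\cite{Op}, and a cube-root saving in the size of the largest
element is due to Alexeev~\cite{Al}. Our main step is the inequality
\[
  \sigma(n)\ge nF(\sqrt n)-O(n),
\]
which turns integers whose subset sums are merely distinct into unit vectors
whose subset sums are a full unit apart.

If $m$ unit vectors are not selectively balancing, their subset sums form a copy
of the $m$-cube with edges of length $1$ and no two vertices closer than $1$. One
may also consider copies that are not linear. Let $\tau(n)$ be the largest $m$
for which there is a map $\varphi\colon\{0,1\}^m\to\RR^n$ such that two distinct
vertices are adjacent if and only if their images are at distance at most~$1$.
Thus $\tau(n)$ is the dimension of the largest cube whose
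\emph{sphericity}~\cite{Ma} is at most $n$. Its analogue for the maximum norm has
order $n\log n$ by a result of Chandran and Sivadasan~\cite{CS}. For $\tau(n)$
our bounds meet in the second term.

\begin{theorem}\label{thm:tau}
\[
  \tau(n)=\frac12 n\log n+\frac12 n\log\log n+O(n).
\]
\end{theorem}

\begin{remark}
We do not determine the coefficient of $n\log\log n$ in $\sigma(n)$. Replacing
the $1/2$ by any smaller constant would also lower the $1/2$ in~\eqref{eq:EM}.
We return to this, and to ball packings and dot product representations, after
the proofs.
\end{remark}

We write $\TT=\RR/\ZZ$. For $\theta\in\TT^r$, we let $\|\theta\|$ be the least
norm of a representative of $\theta$ in $\RR^r$. All implied constants are
absolute.

There are four propositions. The first gives the upper bounds in both theorems,
the next two give the lower bound on $\sigma(n)$, and the last gives the lower
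bound on $\tau(n)$. We begin with the variance argument of Erd\H{o}s and Moser,
applied to a packing of balls.

\begin{proposition}\label{prop:upper}
Let $n$ be sufficiently large. Suppose that $\varphi\colon\{0,1\}^m\to\RR^n$
sends adjacent vertices to points at distance at most $1$, and distinct
non-adjacent vertices to points at distance at least~$1$. Then
$m<\lfloor\frac12 n\log(n\log n)\rfloor$.
\end{proposition}

\begin{proof}
Otherwise we may pass to a subcube and assume that
$m=\lfloor\frac12 n\log(n\log n)\rfloor$. Let $X$ be a uniformly random vertex
and $\vc=\mathbb E\,\varphi(X)$. Reveal the coordinates of $X$ one at a time. The
conditional expectations of $\varphi(X)$ form a martingale, whose increments are
orthogonal and have norm at most $1/2$. Hence
$\mathbb E\|\varphi(X)-\vc\|^2\le m/4$.

By Markov's inequality, at least $2^m/3$ vertices are mapped to within
$\sqrt{3m/8}$ of $\vc$. At least half of these have the same parity, and so are
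pairwise non-adjacent. The open balls of radius $1/2$ about their images are
disjoint and lie in a ball of radius $1/2+\sqrt{3m/8}$. Comparing volumes, we get
\[
  \tfrac12(n\log n)^{n/2}\le 2^m\le 6\Big(1+\sqrt{3m/2}\Big)^n
  \le 6\Big(1+\sqrt{\tfrac34 n\log n}\Big)^n,
\]
which is false for large $n$.
\end{proof}

The proposition applies to the maps in the definition of $\tau(n)$. It also
applies to $\varphi(x)=\sum x_i\vu_i$ whenever the unit vectors $\vu_i$ are not
selectively balancing. Both upper bounds follow.

For the lower bound, take a sum-distinct set $a_1,\dots,a_k\le\sqrt n$ and
consider the vectors $a_i\ve_j/\sqrt n$, where the $\ve_j$ are the basis vectors.
A non-trivial combination of them is $\vy/\sqrt n$ for a non-zero integer vector
$\vy$, but it may be very short. We will lengthen the short combinations using
extra coordinates, of which we can afford $O(n/\log n)$. There may be far too
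many short combinations for a union bound, but they have only $2^{O(n)}$ different
\emph{values} $\vy$. We therefore use coordinates that, modulo $1$, depend only
on $\vy$. The next lemma provides them. It is in the spirit of Gallager's
low-density parity checks~\cite{Ga}.

\begin{lemma}\label{lem:checks}
Let $n$ be sufficiently large and $r=\lceil 100n/\log n\rceil$. There are
$\theta_1,\dots,\theta_n\in\TT^r$, each with at most $\sqrt n$ non-zero
coordinates, such that
\[
  \Big\|\sum_{j=1}^n y_j\theta_j\Big\|^2\ge 20\sqrt n
\]
for every $\vy\in\ZZ^n$ that has more than $n^{3/4}$ non-zero coordinates and
satisfies $\|\vy\|^2\le 32n$.
\end{lemma}

\begin{proof}
Choose the $nr$ coordinates independently. Each is uniform on $\TT$ with
probability $n^{-1/2}$, and is $0$ otherwise. With $q=\lceil\sqrt n\rceil$, the
probability that a given $\theta_j$ has at least $q$ non-zero coordinates is at
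most
\[
  \binom rq n^{-q/2}\le(er/n)^q\le 2^{-\sqrt n}.
\]

Fix $\vy$ as in the statement. The $r$ coordinates of $\sum y_j\theta_j$ are
independent. Call one of them \emph{small} if it is within $n^{-1/5}$ of $0$. A
non-zero integer multiple of a uniform element of $\TT$ is uniform. So a given
coordinate of the sum is uniform, conditionally on the uniform option having been
taken in that coordinate for some $j$ with $y_j\ne0$. It is therefore small with
probability at most
\[
  (1-n^{-1/2})^{n^{3/4}}+2n^{-1/5}\le 3n^{-1/5}.
\]
The probability that at least $r/2$ coordinates are small is then at most
\[
  2^r(3n^{-1/5})^{r/2}=(12n^{-1/5})^{r/2}\le n^{-9r/100}\le 2^{-9n}.
\]
If fewer are small, then
$\|\sum y_j\theta_j\|^2\ge\frac r2\,n^{-2/5}\ge20\sqrt n$.

Every $\vy$ under consideration has $\sum|y_j|\le6n$ by the Cauchy--Schwarz
inequality. The number of such $\vy$ is thus at most
$2^{6n}\big(\sum_{t\in\ZZ}2^{-|t|}\big)^n=2^{6n}3^n<2^{8n}$. Altogether, the
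random choice fails with probability at most $n2^{-\sqrt n}+2^{-n}<1$.
\end{proof}

Combinations of few vectors are handled by the Johnson--Lindenstrauss
lemma~\cite{JL}, in the following form. For every finite subset $S$ of a
Euclidean space, $|S|\ge2$, there is a linear map $J$ to a space of dimension
$O(\log|S|)$ with $\frac34\|\vx\|^2\le\|J\vx\|^2\le\frac78\|\vx\|^2$ for all
$\vx\in S$.

For large $n$ we now fix $r$ and the $\theta_j$ as in Lemma~\ref{lem:checks}, and
put
\[
  s=n-3r,\qquad \lambda=\tfrac12 n^{-1/4}.
\]
We regard $\ZZ^s$ as a subset of $\ZZ^n$. Let $1\le k\le\log n$. We call a matrix
$\varepsilon\in\{-1,0,1\}^{k\times s}$ \emph{sparse} if it has at most $n^{3/4}$
non-zero columns. There are at most $(3^kn)^{n^{3/4}}=2^{o(r)}$ sparse matrices.
So for large $n$ there is a linear map $J\colon\RR^{k\times s}\to\RR^r$ such that
\begin{equation}\label{eq:JL}
  \frac34\sum_{i,j}\varepsilon_{ij}^2\le\|J\varepsilon\|^2\le
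  \frac78\sum_{i,j}\varepsilon_{ij}^2
  \qquad\text{for every sparse }\varepsilon .
\end{equation}

\begin{proposition}\label{prop:transfer}
For all sufficiently large $n$, there are $nF(\sqrt n)-O(n)$ unit vectors in
$\RR^n$ such that every combination with coefficients $-1,0,1$, at least two of
them non-zero, has norm at least $\sqrt{3/2}$. In particular,
$\sigma(n)\ge nF(\sqrt n)-O(n)$.
\end{proposition}

\begin{proof}
Let $k=F(\sqrt n)$, and let $a_1,\dots,a_k\le\sqrt n$ be sum-distinct. Then
$2^k\le k\sqrt n+1$, so $k\le\log n$ for large $n$, and we may take $J$ as
in~\eqref{eq:JL}.

For $1\le i\le k$ and $1\le j\le s$, let $\vh_{ij}\in[-1/2,1/2)^r$ be the
representative of $a_i\theta_j$. It has at most $\sqrt n$ non-zero coordinates,
so $\|\vh_{ij}\|^2\le\sqrt n/4$. Let $\ve_{ij}$ be the basis vectors of
$\RR^{k\times s}$, and define
\[
  \vu_{ij}=\Big(\frac{a_i}{4\sqrt n}\,\ve_j,\ \lambda\vh_{ij},\ J\ve_{ij},\
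  z_{ij}\Big)\in\RR^s\times\RR^r\times\RR^r\times\RR\subseteq\RR^n .
\]
The first three blocks have squared norms at most $1/16$, $1/16$ and $7/8$. We
can therefore choose the real number $z_{ij}$ so that $\vu_{ij}$ is a unit
vector. The number of vectors is $ks=nk-3rk=nF(\sqrt n)-O(n)$.

Let $\varepsilon\in\{-1,0,1\}^{k\times s}$ have at least two non-zero entries.
Put $\vv=\sum\varepsilon_{ij}\vu_{ij}$, and define $\vy\in\ZZ^s$ by
$y_j=\sum_i\varepsilon_{ij}a_i$. We distinguish three cases.

If $\varepsilon$ is sparse, then the third block of $\vv$, which is
$J\varepsilon$, has squared norm at least $3/2$.

If $\|\vy\|^2>32n$, then the first block of $\vv$, which is $\vy/(4\sqrt n)$, has
squared norm greater than $2$.

In the remaining case, $\|\vy\|^2\le32n$ and $\varepsilon$ has more than
$n^{3/4}$ non-zero columns. Since the $a_i$ are sum-distinct, $y_j\ne0$ for each
such column $j$, and Lemma~\ref{lem:checks} applies to $\vy$. The vector
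$\sum\varepsilon_{ij}\vh_{ij}$ is a representative of $\sum y_j\theta_j$. Hence
the second block of $\vv$ has squared norm at least $\lambda^2\cdot20\sqrt n=5$.
\end{proof}

It remains to supply large sum-distinct sets. What we need is the cube-root
saving, for which the credit belongs to~\cite{Al}, after~\cite{Op}. To keep this
note self-contained, we give a short proof of the form that we use. The integers
are produced by repeatedly taking midpoints in the plane, and a small case shows
the procedure.

\begin{example}
Start with the points $\vp_0=(-1,0)$, $\vp_1=(0,1)$, $\vp_2=(1,1)$, $\vp_3=(2,1)$
and $\vp_4=(3,1)$. Move $\vp_1,\vp_2,\vp_3,\vp_2,\vp_1$, in this order, to the
midpoint of their two neighbors, each time recording half the difference of the
neighbors. Then bisect the segment $\vp_1\vp_2$ in the same way. The last
midpoint is $\vq=(\frac12,\frac{33}{64})$, and the recorded vectors
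$\vv_1,\dots,\vv_6$ are
\[
  (1,\tfrac12),\quad(1,\tfrac14),\quad(1,\tfrac18),\quad(1,\tfrac3{16}),\quad
  (1,\tfrac{11}{32}),\quad(\tfrac12,\tfrac{11}{64}).
\]
The numbers $2^6\det(\vv_i,\vq)$ are $17,25,29,27,22,11$. They are sum-distinct,
and all six are smaller than $2^5$. With more points and more moves, $\vq$ comes
closer to the origin, and the saving over the powers of $2$ grows.
\end{example}

The reason for the distinct sums is an invariant. Say that a finite set
$P\subset\RR^2$ \emph{avoids} a sequence $\vv_1,\dots,\vv_k$, possibly empty, if
the equation
\[
  \sum_{i=1}^k\varepsilon_i\vv_i=\sum_{\vx\in P}t_\vx\,\vx,\qquad
  \varepsilon_i\in\{-1,0,1\},\quad t_\vx\in\ZZ_{\ge0},
\]
holds only when all the $\varepsilon_i$ and all the $t_\vx$ vanish.

\begin{lemma}\label{lem:midpoint}
Let $L\subset\RR^2$ be a lattice containing $P$ and $\vv_1,\dots,\vv_k$, and
suppose that $P$ avoids $\vv_1,\dots,\vv_k$. Let $\vp,\vp'\in P$ be such that
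$\vv=(\vp-\vp')/2\notin L$. Then $P\cup\{(\vp+\vp')/2\}$ avoids
$\vv_1,\dots,\vv_k,\vv$. All these vectors lie in the lattice $L+\ZZ\vv$, in
which $L$ has index~$2$.
\end{lemma}

\begin{proof}
The last assertion holds because $2\vv\in L$ and $(\vp+\vp')/2=\vp'+\vv$. Suppose
that
\[
  \sum\varepsilon_i\vv_i+\varepsilon\vv=\sum_{\vx\in P}t_\vx\,\vx
  +t\,\frac{\vp+\vp'}2
\]
with coefficients in the permitted ranges. Reducing modulo $L$ gives
$t\equiv\varepsilon\pmod2$. In particular $t\ge|\varepsilon|$, so
$(t\pm\varepsilon)/2$ are non-negative integers. The equation can be written as
\[
  \sum\varepsilon_i\vv_i=\sum_{\vx\in P}t_\vx\,\vx+\frac{t-\varepsilon}2\,\vp
  +\frac{t+\varepsilon}2\,\vp' .
\]
By hypothesis the $\varepsilon_i$, the $t_\vx$ and $t\pm\varepsilon$ all vanish.
\end{proof}

We refer to one application of the lemma as \emph{bisecting} $\vp$ and $\vp'$.

\begin{construction}
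Let $w=2^h$ with an integer $h\ge2$. We construct a sum-distinct set of
$k=2w^3+h$ integers, none of them greater than $5\cdot2^{2w^3}$.

We maintain a function $f\colon\{0,\dots,w\}\to[0,1]$ and write
$\vp_x=(x-1,f(x))$. Initially $f(0)=0$ and $f(x)=1$ for $x\ge1$. Start with
$L=\ZZ^2$ and $P=\{\vp_0,\dots,\vp_w\}$. A non-empty sum of points of $P$, with
repetitions allowed, either has a positive second coordinate or is a positive
multiple of $(-1,0)$. So $P$ avoids the empty sequence.

The first stage consists of $2w^3$ steps. Let $x_1,x_2,\dots$ be the sequence
\[
  1,2,\dots,w-2,w-1,w-2,\dots,2,1,2,\dots
\]
In step $i$ we bisect $\vp_{x_i+1}$ and $\vp_{x_i-1}$, and the midpoint becomes
the new $\vp_{x_i}$. That is, $f(x_i)$ is replaced by the average of the two
neighboring values.

We check by induction that Lemma~\ref{lem:midpoint} applies, and that after step
$i$ the following holds: $L=\ZZ\times2^{-i}\ZZ$, the value $f(x_i)$ is an odd
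multiple of $2^{-i}$, and all other values of $f$ are even multiples of $2^{-i}$.
For $i=1$ this is clear, as $\vv_1=(1,1/2)$. If it holds after step $i$, then
exactly one neighbor of $x_{i+1}$, namely $x_i$, carries an odd multiple of
$2^{-i}$. Half the sum and half the difference of the two neighboring values are
then odd multiples of $2^{-i-1}$. Since $\vv_{i+1}$ has first coordinate $1$, the
claim follows for $i+1$.

Next we estimate $f$ at the end of this stage. The initial function is concave.
Applied to a concave function, a step increases no value and preserves concavity.
So the values of $f$ never increase. Divide the steps into $w^2$ rounds of $2w$
consecutive steps, and let $f_\ell$ be the function after $\ell$ rounds. Each
round updates every $x$ with $0<x<w$, whence
\[
  f_{\ell+1}(x)\le\tfrac12\big(f_\ell(x-1)+f_\ell(x+1)\big).
\]
Consider a simple random walk that starts at $x$ and stops on reaching $0$ or
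$w$. By induction, $f_\ell(x)$ is at most the probability that it is not at $0$
at time $\ell$. The walk stops at $w$ with probability $x/w$, and its expected
duration is $x(w-x)$. By Markov's inequality,
\begin{equation}\label{eq:ruin}
  f_{w^2}(x)\le\frac xw+\frac{x(w-x)}{w^2}\le\frac{2x}w .
\end{equation}

The second stage consists of $h$ steps. Put $\vq_0=\vp_2$. For $\ell=1,\dots,h$,
bisect $\vq_{\ell-1}$ and $\vp_1$, and call the midpoint $\vq_\ell$. Before step
$\ell$ the first coordinates of the points of $L$ lie in $2^{1-\ell}\ZZ$, while
$(\vq_{\ell-1}-\vp_1)/2$ has first coordinate $2^{-\ell}$. So
Lemma~\ref{lem:midpoint} applies again.

We end with a lattice $L$ of determinant $2^{-k}$, vectors
$\vv_1,\dots,\vv_k\in L$, and a set $P\subset L$ that avoids them and contains
$\vq=\vq_h$. As $\vq$ lies on the segment $\vp_1\vp_2$, it follows
from~\eqref{eq:ruin} that $\vq=(1/w,\beta)$ with $0\le\beta\le4/w$. Define the
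integers
\[
  a_i=2^k\det(\vv_i,\vq),\qquad 1\le i\le k .
\]
Both coordinates of each $\vv_i$ are at most $1$ in absolute value, so
$|a_i|\le5\cdot2^k/w=5\cdot2^{2w^3}$.

Suppose that $\sum\varepsilon_ia_i=0$ with $\varepsilon_i\in\{-1,0,1\}$. Then
$\sum\varepsilon_i\vv_i=t\vq$ for some real $t$. The first coordinates of the
points of $L$ are multiples of $1/w$, so $t$ is an integer. After changing all
signs if necessary, $t\ge0$. Since $P$ avoids $\vv_1,\dots,\vv_k$, every
$\varepsilon_i$ is zero. Hence $|a_1|,\dots,|a_k|$ are distinct positive integers
and form a sum-distinct set.
\end{construction}

\begin{proposition}[cf.~\cite{Al}]\label{prop:F}
$F(N)\ge\log N+\frac13\log\log N-O(1)$.
\end{proposition}

\begin{proof}
Let $N$ be large and $M=\lfloor\log(N/5)\rfloor$. Take the largest $w=2^h$ with
$2w^3\le M$, so that $h=\frac13\log\log N-O(1)$. If $A$ is sum-distinct, then so
is $\{1\}\cup\{2a\mid a\in A\}$. Applying this operation $M-2w^3$ times to the
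set just constructed, we obtain a sum-distinct set of $M+h$ integers, none
greater than $5\cdot2^M\le N$.
\end{proof}

Propositions~\ref{prop:transfer} and~\ref{prop:F} give
$\sigma(n)\ge\frac12 n\log n+\frac13 n\log\log n-O(n)$, which completes the proof
of Theorem~\ref{thm:sigma}.

A sum-distinct set labels the vertices of a cube by distinct integers in a linear
way. For Theorem~\ref{thm:tau} the labels need not be linear, and we can number
the vertices level by level, as in Harper's solution of the bandwidth problem for
the cube~\cite{Ha}.

\begin{proposition}\label{prop:tau}
$\tau(n)\ge\frac12 n\log n+\frac12 n\log\log n-O(n)$.
\end{proposition}

\begin{proof}
Let $n$ be large and $k=\lfloor\frac12\log(n\log n)\rfloor-2$, so that
$\frac14\log n\le k\le\log n$. Take $J$ as in~\eqref{eq:JL}. List the vertices of
$\{0,1\}^k$ in non-decreasing order of their number of ones, and let $b(x)$ be
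the position of $x$ in the list. Adjacent vertices $x,x'$ lie in consecutive
levels, so
\[
  |b(x)-b(x')|\le2\binom k{\lfloor k/2\rfloor}\le\frac{2^{k+1}}{\sqrt k}
  \le\sqrt n .
\]
Define $\gamma\colon\TT^r\to\CC^r=\RR^{2r}$ by applying
$t\mapsto e^{2\pi\mathrm it}/(2\pi)$ in each coordinate. Comparing chords with
arcs gives
\[
  \tfrac2\pi\|\theta-\theta'\|\le\|\gamma(\theta)-\gamma(\theta')\|
  \le\|\theta-\theta'\| .
\]
For a matrix $X\in\{0,1\}^{k\times s}$ with columns $x_1,\dots,x_s$, put
$\vb(X)=(b(x_1),\dots,b(x_s))$ and
\[
  \varphi(X)=\Big(\frac{\vb(X)}{4\sqrt n},\
  \lambda\,\gamma\Big(\sum_{j=1}^s b(x_j)\theta_j\Big),\ JX\Big)
  \in\RR^s\times\RR^{2r}\times\RR^r=\RR^n .
\]

Given $X\ne X'$, let $\varepsilon=X-X'$, $\vy=\vb(X)-\vb(X')$ and
$\vv=\varphi(X)-\varphi(X')$. Since $b$ is injective, $y_j\ne0$ exactly when
column $j$ of $\varepsilon$ is non-zero.

If $X$ and $X'$ are adjacent, only one $y_j$ is non-zero. It satisfies
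$|y_j|\le\sqrt n$ and $\|y_j\theta_j\|^2\le\sqrt n/4$. Thus
$\|\vv\|^2\le1/16+1/16+7/8=1$.

If they are not adjacent, we have the three cases of
Proposition~\ref{prop:transfer}. When $\varepsilon$ is sparse, the third block
gives $\|\vv\|^2\ge3/2$. When $\|\vy\|^2>32n$, the first block gives
$\|\vv\|^2>2$. Otherwise Lemma~\ref{lem:checks} applies to $\vy$, and the second
block gives $\|\vv\|^2\ge\lambda^2(2/\pi)^2\cdot20\sqrt n=20/\pi^2>2$.

Therefore $\tau(n)\ge ks=nk-O(n)$, as required.
\end{proof}

Together with Proposition~\ref{prop:upper}, this proves Theorem~\ref{thm:tau}.

\begin{remark}
The vectors of Proposition~\ref{prop:transfer} are \emph{strictly} not
selectively balancing, in the terminology of~\cite{BC}. The balls of diameter $1$
centered at their subset sums thus form a packing whose tangency graph is a cube.
By Proposition~\ref{prop:upper}, the largest cube that is the tangency graph of a
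packing of congruent balls in $\RR^n$ has dimension
$\frac12 n\log n+\Theta(n\log\log n)$.

Blokhuis and Chen were led to their problem by \emph{dot product
representations}, in which distinct vertices are adjacent if and only if their
vectors have inner product at least $1$. They state, omitting the proof of
strictness, that the $(cn\log n)$-cube has such a representation in $\RR^n$ for
some $c>0$ and infinitely many $n$. In fact a cube of dimension
$\frac12 n\log n+\frac12 n\log\log n-O(n)$ has one for every large $n$. To see
this, take the map $\varphi$ of Proposition~\ref{prop:tau} in $\RR^{n-1}$ and
lift it (compare~\cite{KLMS}) to
\[
  \rho(X)=\frac{\big(\eta\varphi(X),\ 1-\eta^2\|\varphi(X)\|^2/2\big)}
  {\sqrt{1-\eta^2/2}} .
\]
Then $\langle\rho(X),\rho(X')\rangle\ge1$ if and only if
$\|\varphi(X)-\varphi(X')\|^2\le1+\frac12\eta^2\|\varphi(X)\|^2\|\varphi(X')\|^2$.
For small $\eta>0$ and $X\ne X'$, this is equivalent to adjacency.
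\end{remark}

\begin{remark}
Suppose that $\sigma(n)\le\frac12 n\log n+cn\log\log n$ for some $c<1/2$ and all
large $n$. Proposition~\ref{prop:transfer} with $n=N^2$ then gives
$F(N)\le\log N+c\log\log N+O(1)$. To our knowledge, all improvements of the upper
bound in~\eqref{eq:EM} have affected only the $O(1)$ term; see
e.g.~\cite{DFX,HR}. By Theorem~\ref{thm:tau}, a proof would also have to use more
about the subset sums than the hypotheses of Proposition~\ref{prop:upper}. In the
other direction, if the upper bound in~\eqref{eq:EM} is sharp up to an additive
constant, then Propositions~\ref{prop:upper} and~\ref{prop:transfer} give
$\sigma(n)=\frac12 n\log n+\frac12 n\log\log n+O(n)$.
\end{remark}

\end{document}
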